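\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Uh}{\overline{\mathrm{U}}(\mathfrak{h})}
\newcommand{\Ab}{\bar{\mathrm{A}}}
\newcommand{\Zn}{\mathrm{Z}_n}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ho}{\mathring{h}}
\newcommand{\zo}{\mathring{z}}
\newcommand{\tc}{\mathring{t}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\mR}{\mathsf{R}}
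\newcommand{\mL}{\mathsf{L}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mY}{\mathsf{Y}}
\newcommand{\mK}{\mathsf{K}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Diagonal reduction algebra of $\gl_n$\\[.2em] and singular vectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}\noindent
A short proof is given of the theorem of Khoroshkin and Ogievetsky on the defining relations of the reduction algebra
of the pair $(\gl_n\oplus\gl_n,\gl_n)$. We obtain their relations by restricting the commutation law of $\gl_n\oplus\gl_n$,
written in matrix form, to singular vectors. The restriction loses no information, so one argument gives both
the validity of the relations and their completeness.
\end{abstract}

\section{Introduction}

Reduction algebras go back to Mickelsson \cite{M}. For a Lie algebra $\fg$ with a reductive subalgebra $\fk$, the reduction
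algebra acts on the $\fk$-singular vectors of $\fg$-modules. Following Zhelobenko \cite{Zh}, one studies it over a
localization $\Uh$ of the enveloping algebra of the Cartan subalgebra $\fh\subset\fk$, in which the integer shifts of
coroots are inverted. The diagonal embedding of $\fk=\gl_n$ into $\fg=\gl_n\oplus\gl_n$ gives the
{\em diagonal reduction algebra} $\Zn$.

Khoroshkin and Ogievetsky \cite{KO2} wrote down an explicit system $\fR$ of relations and showed that it presents $\Zn$ over
$\Uh$. Their proof occupies two papers. In \cite{KO3} the relations are calculated for $n\leq4$ and carried to all $n$ by the
Zhelobenko automorphisms and a stabilization property; Baker \cite{B} has recently treated a symplectic example along
similar lines. In \cite{KO2} completeness is deduced from a general presentation of reduction algebras by ordering relations.
This takes an asymptotic argument over the field of fractions of $\Uh$, and then an induction on $n$, with Cauchy determinants,
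to control the denominators. Later the same authors \cite{KO4} used $\fh$-deformed differential operators to describe
$\Zn$ by a dynamical reflection equation. Relying on \cite{KO2}, they proved that this equation is complete over the field of fractions,
and they suggested that it is complete over $\Uh$ too.

Here we prove the whole theorem, validity included, from the Poincar\'e--Birkhoff--Witt theorem and the existence of the
extremal projector. The proof is the same for all $n$ and stays over $\Uh$. It needs no braid group action, stabilization,
limit or determinant, and no previously known presentation.

Let $V=\mathbb{C}^n$. To extend a $\fk$-module $M$ to a $\fg$-module is to give a $\fk$-endomorphism of $V\ot M$ which
satisfies one quadratic equation in $V\ot V\ot M$. For generic $M$ such an endomorphism can be prescribed freely on singular vectors,
and the equation can be tested on singular vectors. We show that the matrix of the endomorphism consists precisely of the
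generators used in \cite{KO2}, and that the equation becomes $\fR$. Thus $\fR$ holds in $\Zn$. Conversely, every module over the
algebra defined by $\fR$ comes from a $\fg$-module, so $\Zn$ has no further relations.

The tools of Section \ref{sec2} are known, and we include their proofs. Lemma \ref{lemind} belongs to the theory of extremal
projectors \cite{Zh}; Kalmykov and Safronov \cite{KS} state it as an equivalence of categories. Lemma \ref{lemw} uses the
lowering operators of Nagel and Moshinsky \cite{NM}, defined by a recursion of the kind found in \cite{ABRR}. Mudrov and
Stukopin \cite{MS} build generators of reduction algebras from such operators. Lemma \ref{lemflip} is the simplest case of the exchange
construction of Etingof and Varchenko \cite{EV}. Our operators on $V\ot V\ot M$ are familiar from degenerate affine Hecke algebras
\cite{AS,D}, and our matrix equation is, in other variables, the reflection equation of \cite{KO4}. What we add is the direct
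identification of this equation with $\fR$, and the proof of completeness by reconstruction of modules.

The theorem is stated in Section \ref{sec3} and proved in Section \ref{sec4}. At the end we also confirm the suggestion of \cite{KO4}.

\section{Singular vectors in generic modules}\label{sec2}

Let $e_{ij}$ be the standard basis of the complex Lie algebra $\fk=\gl_n$. The subalgebras $\fn_+$, $\fn_-$ and $\fh$ are spanned by the $e_{ij}$ with
$i<j$, $i>j$ and $i=j$ respectively. Put
$$h_i:=e_{ii}\ ,\qquad \ho_i:=h_i-i\ ,\qquad \ho_{ij}:=\ho_i-\ho_j\ ,$$
and let $\{\ve_i\}$ be the basis of $\fh^*$ dual to $\{h_i\}$. The ring $\Uh$ is obtained from $\UU(\fh)$ by inverting the elements
\begin{equation}\label{den}\ho_{ij}+m\ ,\qquad i\neq j\ ,\quad m\in\mathbb{Z}\ .\end{equation}
For an integral weight $\lambda$, let $\xi\mapsto\xi[\lambda]$ be the automorphism of $\Uh$ given by $h\mapsto h+\lambda(h)$, $h\in\fh$.
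An element or a map $x$ has weight $\lambda$ if $hx-xh=\lambda(h)x$ for $h\in\fh$. In this case $\xi\,x=x\,\xi[\lambda]$ for all $\xi\in\Uh$.

Call a $\fk$-module $M$ {\em generic} if the elements (\ref{den}) act on it invertibly and every vector is killed by some power of $\fn_+$.
We do not require $\fh$ to be diagonalizable. Kernels and cokernels of maps between generic modules are generic. If $M$ is generic, so is $V\ot M$,
where $V$ is the vector representation, $e_{ij}v_a=\delta_{ja}v_i$. Let $M^+\subset M$ be the space of {\em singular} vectors, that is, of vectors killed by $\fn_+$.

We use the following theorem of Asherova, Smirnov and Tolstoy \cite{AST}, see also \cite{Zh}. There is a series $P$, the extremal projector, such that
\begin{equation}\label{proj}P=1+\sum\xi\,f\,e\ ,\qquad \fn_+P=P\,\fn_-=0\ .\end{equation}
In each term $\xi\in\Uh$, while $f\in\UU(\fn_-)$ and $e\in\UU(\fn_+)$ have opposite nonzero weights; each weight occurs in finitely many terms.
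The series acts on every generic module $M$. By (\ref{proj}), $M=M^+\oplus\fn_-M$, and $P$ is the projection onto $M^+$.

For a $\Uh$-module $N$, with $\fn_+$ acting by zero, set
$$\Ind N:=\UU(\fk)\ot_{\UU(\fh+\fn_+)}N=\UU(\fn_-)\ot N\ .$$
This module is generic. Its subspace $N$ is singular and complementary to $\fn_-\Ind N$, so $(\Ind N)^+=N$.

\begin{lem}\label{lemind}
For generic $M$ the natural map $\Ind M^+\to M$ is bijective. Hence $M^+$ generates $M$, and every $\fh$-endomorphism of $M^+$ extends
uniquely to a $\fk$-endomorphism of $M$.
\end{lem}

{\it Proof}. The map is bijective on singular vectors, so its kernel has no nonzero singular vector. Neither has its cokernel,
because $P$ lifts singular vectors from a quotient. As $\fn_+$ acts locally nilpotently, the kernel and the cokernel vanish. \eop

Define operators $f_{ja}$ of weight $\ve_j-\ve_a$ on generic modules by $f_{jj}=1$, $f_{ja}=0$ for $a>j$, and
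\begin{equation}\label{rec}f_{ja}=-\sum_{k>a}e_{ka}\,f_{jk}\,\frac{1}{\ho_{aj}-1}\ ,\qquad a<j\ .\end{equation}
Note that $Pf_{ja}=\delta_{ja}P$. For $u\in M^+$ put $w_j(u):=\sum_a v_a\ot f_{ja}u$. The map $w_j$ has weight $\ve_j$.

\begin{lem}\label{lemw}
The vectors $w_j(u)$ are singular. Every singular vector $\sum_a v_a\ot m_a$ of $V\ot M$ has a unique expression $\sum_j w_j(u_j)$ with $u_j\in M^+$,
and $u_j=Pm_j$.
\end{lem}

{\it Proof}. A vector $\sum_a v_a\ot m_a$ is singular if and only if
\begin{equation}\label{sing}e_{bc}\,m_a=-\delta_{ab}\,m_c\qquad\text{for all $a$ and all $b<c$}\ ,\end{equation}
and it is enough to consider $c=b+1$. We check this for $m_a=f_{ja}u$ by descending induction on $a$. The case $a\geq j$ is clear.
Put $r_a:=\sum_{k>a}e_{ka}m_k$. For $a<j$ the recursion (\ref{rec}) reads $(\ho_{aj}+1)m_a=-r_a$, and the induction hypothesis gives
$$e_{b,b+1}\,r_a=\sum_{k>a}\bigl(\delta_{b+1,k}\,e_{ba}m_k-\delta_{ab}\,e_{k,b+1}m_k-\delta_{bk}\,e_{ka}m_{b+1}\bigr)\ .$$
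For $b\neq a$ this is zero, so $e_{b,b+1}m_a=0$. For $b=a$ it equals
$$(\ho_{a,a+1}-1)\,m_{a+1}-r_{a+1}=(\ho_{aj}-\delta_{a+1,j})\,m_{a+1}\ .$$
Since $e_{a,a+1}(\ho_{aj}+1)=(\ho_{aj}-\delta_{a+1,j})\,e_{a,a+1}$, we get $e_{a,a+1}m_a=-m_{a+1}$.

By (\ref{sing}), the last nonzero component $m_j$ of any singular vector lies in $M^+$. Subtracting $w_j(m_j)$ and repeating, we obtain the
required expression. The equality $(1\ot P)w_j(u)=v_j\ot u$ determines the $u_j$. \eop

Applying the lemma twice, we see that the singular vectors of $V\ot V\ot M$ are uniquely written as $\sum w_{ij}(u_{ij})$, where $u_{ij}\in M^+$ and
$w_{ij}(u):=w_i(w_j(u))$. Let $\sigma$ be the permutation of the two factors $V$. Set
\begin{equation}\label{albe}
\alpha_{ij}:=\begin{cases}\ho_{ij}^{-1}\ ,&i\neq j\ ,\\ 1\ ,&i=j\ ,\end{cases}\qquad\qquad
\beta_{ij}:=\begin{cases}1\ ,&i<j\ ,\\ 0\ ,&i=j\ ,\\ 1-\ho_{ij}^{-2}\ ,&i>j\ .\end{cases}
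\end{equation}

\begin{lem}\label{lemflip}
We have $\sigma\,w_{ij}(u)=w_{ij}(\alpha_{ij}u)+w_{ji}(\beta_{ij}u)$.
\end{lem}

{\it Proof}. The subspace $V\ot\fn_-M$ is stable under $\fn_-$ and $\Uh$. In the quotient $V\ot M^+$ the algebra $\fn_-$ acts on $V$ only, and
$w_j(u)$ becomes $v_j\ot u$. Let $a<i$. If $a\neq j$, then $f_{ia}$ kills $v_j\ot M^+$, since $\ve_j+\ve_i-\ve_a$ is not a weight of $V$.
If $a=j$, only one term of (\ref{rec}) survives, and it gives $-e_{ij}(\ho_{ji}-1)^{-1}(v_j\ot u)=v_i\ot\ho_{ij}^{-1}u$. Therefore
$$(1\ot1\ot P)\,w_{ij}(u)=\begin{cases}v_i\ot v_j\ot u\ ,&i\leq j\ ,\\ v_i\ot v_j\ot u+v_j\ot v_i\ot\ho_{ij}^{-1}u\ ,&i>j\ .\end{cases}$$
This shows that $1\ot1\ot P$ is injective on singular vectors, and that it takes the same value on the two sides of the asserted equality. \eop

\section{Presentation of the diagonal reduction algebra}\label{sec3}

Let $E^{(1)}_{ij}$ and $E^{(2)}_{ij}$ be the standard bases of the two summands of $\fg=\gl_n\oplus\gl_n$. We embed $\fk$ by
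$e_{ij}=E^{(1)}_{ij}+E^{(2)}_{ij}$ and put\footnote{This is the normalization of \cite{KO3}. It is the one which yields the commutation relations used in \cite{KO2}.}
$E_{ij}:=E^{(1)}_{ij}-E^{(2)}_{ij}$. The remaining brackets of $\fg$ are
\begin{align}
[e_{ab},E_{cd}]&=\delta_{bc}E_{ad}-\delta_{ad}E_{cb}\ ,\label{cov}\\
[E_{ab},E_{cd}]&=\delta_{bc}e_{ad}-\delta_{ad}e_{cb}\ .\label{br}
\end{align}
Let $\Ab$ be the localization of $\UU(\fg)$ at the elements (\ref{den}). The diagonal reduction algebra is the space
$\Zn:=\Ab/(\Ab\fn_++\fn_-\Ab)$ with the product $a\diamond b=aPb$, see \cite{KO1,KO2}. The class of $E_{ij}$ is denoted by $z_{ij}$, and $t_i:=z_{ii}$.

If a $\fg$-module $M$ is generic over $\fk$, then $\Zn$ acts on $M^+$: the class of $a\in\Ab$ sends $u$ to $Pau$. In particular,
\begin{equation}\label{act}z_{ij}\,u=PE_{ij}\,u\ ,\qquad u\in M^+\ .\end{equation}
The module $M_0:=\Ab/\Ab\fn_+$ is generic, and $M_0^+\simeq M_0/\fn_-M_0=\Zn$ is the left regular module.

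Let $\cF$ be the algebra generated by $\Uh$ and letters $z_{ij}$, subject only to the condition that $z_{ij}$ has weight $\ve_i-\ve_j$.
The words in these letters form a basis of $\cF$ over $\Uh$. Let $\varpi:\cF\to\Zn$ be the natural homomorphism. We regard a relation as an element of
$\cF$, namely the difference of its two sides. All our relations have a definite weight, so their left and right $\Uh$-spans coincide.

\subsection{Generators}

We keep the notation of \cite{KO2} for the following invertible elements of $\Uh$, $i\neq j$:
$$A_{ij}:=\frac{\ho_{ij}}{\ho_{ij}-1}\ ,\quad B_{ij}:=\frac{\ho_{ij}-1}{\ho_{ij}-2}\ ,\quad A'_{ij}:=A_{ij}^{-1}\ ,\quad B'_{ij}:=B_{ij}^{-1}\ ,\quad
C'_{ij}:=\frac{\ho_{ij}-3}{\ho_{ij}-2}\ .$$
Put $\varphi_i:=\prod_{a<i}A_{ai}$ and
\begin{equation}\label{change}
\zo_{ij}:=z_{ij}\,\varphi_i\quad(i\neq j)\ ,\qquad \tc_i:=t_i\,\varphi_i-\sum_{a<i}t_a\,\frac{1}{\ho_{ai}-1}\prod_{c<a}A_{ci}\ .
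\end{equation}
These are the variables of \cite{KO2}. There the formula for $\tc_i$ is found by means of the Zhelobenko automorphisms; here it serves as the definition.
We also write $L_{ij}:=\zo_{ij}$ for $i\neq j$ and $L_{ii}:=\tc_i$. The substitution (\ref{change}) is triangular with invertible diagonal,
so the $L_{ij}$ generate $\cF$ over $\Uh$.

\subsection{List of relations}

The system $\fR$ of \cite{KO2} consists of the relations (\ref{r1})--(\ref{r4b}) below. In each of them, those of the indices $i,j,k,l$ which occur are pairwise distinct.

\paragraph{1.} For $j<k$,
\begin{equation}\label{r1}z_{ij}z_{ik}=z_{ik}z_{ij}A_{kj}\ ,\qquad z_{ji}z_{ki}=z_{ki}z_{ji}A'_{kj}\ .\end{equation}

\paragraph{2.} For $i<k$,
\begin{equation}\label{r2}z_{ij}z_{kl}-z_{kl}z_{ij}\,\beta_{jl}=z_{kj}z_{il}\,\bigl(\ho_{ik}^{-1}-\ho_{jl}^{-1}\bigr)\ ;\end{equation}
by (\ref{albe}), $\beta_{jl}=1$ for $j<l$ and $\beta_{jl}=A'_{jl}A'_{lj}$ for $j>l$.

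\paragraph{3a.} The six cases listed in \cite{KO2} are
\begin{equation}\label{r3a}\begin{split}
\zo_{ik}\zo_{kl}\,\kappa_{ikl}-\zo_{kl}\zo_{ik}B_{ki}={}&-\left((\tc_i-\tc_k)\frac{\ho_{il}+1}{\ho_{ik}\ho_{il}}
+(\tc_k-\tc_l)\frac{\ho_{il}-1}{\ho_{kl}\ho_{il}}\right)\zo_{il}\\
&+\sum_{a\neq i,k,l}\zo_{al}\zo_{ia}\frac{B_{ai}}{\ho_{ka}+1}\ ,
\end{split}\end{equation}
where
$$\kappa_{ikl}:=\left\{\begin{array}{ll}A'_{ik}\ ,&i<k\\ A_{ki}\ ,&i>k\end{array}\right\}
\left\{\begin{array}{ll}A'_{lk}B_{lk}\ ,&l<k\\ 1\ ,&l>k\end{array}\right\}
\left\{\begin{array}{ll}A_{li}B'_{li}\ ,&l<i\\ 1\ ,&l>i\end{array}\right\}\ .$$

\paragraph{3b.} The other relations of weight $\ve_i-\ve_l$ are
\begin{align}
\zo_{il}\tc_i={}&\tc_i\zo_{il}C'_{li}-\tc_l\zo_{il}\frac{1}{\ho_{il}+2}-\sum_{a\neq i,l}\zo_{al}\zo_{ia}\frac{1}{\ho_{ia}+2}\ ,\label{r3i}\\
\zo_{il}\tc_l={}&-\tc_i\zo_{il}\frac{C'_{li}}{\ho_{il}-1}+\tc_l\zo_{il}A_{il}A'_{li}B_{li}
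+\sum_{a\neq i,l}\zo_{al}\zo_{ia}A_{il}A'_{li}\frac{B_{ai}}{\ho_{la}+1}\ ,\label{r3l}\\
\zo_{il}\tc_k={}&\tc_i\zo_{il}\frac{(\ho_{il}+3)B_{li}}{(\ho_{ik}^2-1)(\ho_{lk}-1)}
+\tc_l\zo_{il}\frac{(\ho_{il}+1)B_{li}}{(\ho_{ik}-1)(\ho_{lk}-1)^2}+\tc_k\zo_{il}A_{ik}A_{ki}A_{lk}B'_{lk}\notag\\
&-\sum_{a\neq i,l}\zo_{al}\zo_{ia}\frac{\ho_{il}+1}{(\ho_{ik}-1)(\ho_{lk}-1)}\cdot\frac{B_{ai}}{\ho_{ka}+1}\ .\label{r3k}
\end{align}
The last sum includes the term $a=k$, in which $\ho_{kk}=0$.

\paragraph{4.} In weight zero,
\begin{align}
[\tc_i,\tc_j]&=0\ ,\label{r4a}\\
[\zo_{ij},\zo_{ji}]&=\ho_{ij}-\frac{1}{\ho_{ij}}(\tc_i-\tc_j)^2
+\sum_{a\neq i,j}\left(\frac{1}{\ho_{ja}+1}\zo_{ai}\zo_{ia}-\frac{1}{\ho_{ia}+1}\zo_{aj}\zo_{ja}\right).\label{r4b}
\end{align}

\medskip
Let capital letters $I,J$ stand for pairs of indices. Fix any total order on the pairs such that $I\prec J$ whenever the weight of $z_J$ exceeds that of $z_I$
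by a nonempty sum of positive roots. Let $\cO\subset\cF$ be the $\Uh$-span of $1$ and of the ordered products $z_Iz_J$, $I\preceq J$.

\begin{theorem}[Khoroshkin--Ogievetsky]\label{main}
{\rm(a)} The homomorphism $\varpi:\cF\to\Zn$ is surjective, and its kernel is the ideal generated by $\fR$.

{\rm(b)} For each $I\succ J$ there is a unique element $o_{IJ}\in\cO$ such that the ordering relation $z_Iz_J=o_{IJ}$ holds in $\Zn$.
The ordering relations and the system $\fR$ have the same $\Uh$-span in $\cF$.
\end{theorem}

We deduce the theorem in Section \ref{sec4} from the two propositions of the next subsection.

\subsection{Matrix form}

Consider the free right $\cF$-module with a basis of symbols $w_{ij}$, and its endomorphisms
\begin{equation}\label{mats}
\mR\,w_{ij}=w_{ij}\alpha_{ij}+w_{ji}\beta_{ij}\ ,\qquad \mL\,w_{ij}=\sum_b w_{ib}L_{jb}\ ,\qquad \mH\,w_{ij}=w_{ij}(\ho_j+1)\ .
\end{equation}
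Put
$$\mT:=\mL\mR\mL+\mH\ ,\qquad \mY:=\mR\mT-\mT\mR\ .$$
Entries are labeled as in $\mY w_{ki}=\sum_{j,l}w_{jl}\mY^{jl}_{ki}$. Let $\cS\subset\cF$ be the $\Uh$-span of the entries of $\mY$.

\begin{prop}\label{propspan}
The $\Uh$-span of $\fR$ is $\cS$.
\end{prop}

This is a direct calculation, carried out in paragraphs 3--6 of Section \ref{sec4}.

Let $M$ be a generic $\fk$-module. Call a family of operators $E_{ab}$ on $M$ {\em covariant} if it satisfies (\ref{cov}).
Such a family makes $M^+$ an $\cF$-module by the rule (\ref{act}).

\begin{prop}\label{propdict}
{\rm(a)} Every action of $\cF$ on $M^+$ which extends the action of $\Uh$ comes from a covariant family.

{\rm(b)} A covariant family satisfies (\ref{br}), and so makes $M$ a $\fg$-module, if and only if $\cS$ annihilates $M^+$.
\end{prop}

To prove this, define operators on $V\ot M$ by
$$X(v_a\ot m):=\sum_b v_b\ot E_{ab}m\ ,\qquad \Omega(v_a\ot m):=\sum_b v_b\ot e_{ab}m\ .$$
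The condition (\ref{cov}) says exactly that $X$ commutes with $\fk$. In particular, $\Omega$ commutes with $\fk$.
The next lemma explains the substitution (\ref{change}).

\begin{lem}\label{lemL}
For a covariant family and $u\in M^+$,
\begin{equation}\label{XL}X\,w_j(u)=\sum_b w_b(L_{jb}u)\ ,\qquad \Omega\,w_j(u)=w_j\bigl((\ho_j+1)u\bigr)\ .\end{equation}
\end{lem}

{\it Proof of Lemma}. Fix $j$ and $b$, and consider the operators $g_a:=\sum_{k\geq a}PE_{kb}f_{jk}$ on $M^+$. By Lemma \ref{lemw}, the first formula
means that $g_1=L_{jb}$. For $k>a$ we have
$$PE_{ab}\,e_{ka}=P[E_{ab},e_{ka}]=-P(E_{kb}-\delta_{kb}E_{aa})\ .$$
Moreover $E_{aa}$ commutes with $f_{jk}$, so that $PE_{aa}f_{jk}=\delta_{jk}t_a$. Hence, by (\ref{rec}),
$$g_a-g_{a+1}=PE_{ab}f_{ja}=(g_{a+1}-\delta_{jb}t_a)\frac{1}{\ho_{aj}-1}\ ,\qquad a<j\ .$$
Thus $g_a=g_{a+1}A_{aj}-\delta_{jb}t_a(\ho_{aj}-1)^{-1}$. Starting from $g_j=z_{jb}$, we arrive at the expression (\ref{change}) for $g_1$.

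For the second formula put $m_a=f_{ja}u$. The vector $Pe_{ab}m_a$ is zero for $a>b$, and equals $-Pm_b$ for $a<b$ by (\ref{sing}). So
$\sum_aPe_{ab}m_a=(h_b-b+1)Pm_b=\delta_{jb}(\ho_j+1)u$. \eop

{\it Proof of Proposition \ref{propdict}}. (a) Given an action of $\cF$, use the first formula in (\ref{XL}) to define $X$ on $(V\ot M)^+$. This map commutes with
$\fh$, because $L_{jb}$ has weight $\ve_j-\ve_b$. By Lemma \ref{lemind} it extends to a $\fk$-endomorphism of $V\ot M$, whose entries form a covariant family.
By Lemma \ref{lemL}, the action defined by this family agrees with the given one on the generators $L_{jb}$.

(b) Let $X$ and $\Omega$ act on the last two factors of $V\ot V\ot M$, and consider the $\fk$-endomorphism $Y:=[\sigma,\,X\sigma X+\Omega]$.
By the definitions,
\begin{equation}\label{Y1}
Y(v_a\ot v_c\ot m)=\sum_{b,d}v_b\ot v_d\ot\bigl([E_{ab},E_{cd}]-\delta_{bc}e_{ad}+\delta_{ad}e_{cb}\bigr)m\ .
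\end{equation}
By Lemmas \ref{lemflip} and \ref{lemL}, the operators $\sigma$, $X$, $\Omega$ act on the vectors $w_{ij}(u)$ through the matrices $\mR$, $\mL$, $\mH$.
(Here we use that $X$ and $\Omega$ commute with the operators $f_{ia}$ on $V\ot M$.) Therefore
\begin{equation}\label{Y2}Y\,w_{ki}(u)=\sum_{j,l}w_{jl}\bigl(\mY^{jl}_{ki}\,u\bigr)\ .\end{equation}
By Lemma \ref{lemind}, $Y$ vanishes if and only if it vanishes on singular vectors. It remains to compare (\ref{Y1}) with (\ref{Y2}). \eop

\section{Validity and completeness of relations}\label{sec4}

\paragraph{1. Proof of Theorem \ref{main}(a).} By Proposition \ref{propspan} we may replace $\fR$ by $\cS$.
Proposition \ref{propdict}(b), applied to the $\fg$-module $M_0$, shows that $\cS$ annihilates $M_0^+=\Zn$. So $\varpi(\cS)=0$, and the relations hold in $\Zn$.

Next, let $N$ be the quotient of $\cF$ by the ideal generated by $\cS$, viewed as a left $\cF$-module. Proposition \ref{propdict} makes $\Ind N$ a $\fg$-module
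for which (\ref{act}) is the given action on $N$. Hence $\cF$ acts on $N$ through $\varpi$. An element of $\ker\varpi$ therefore kills $1\in N$, that is,
it lies in the ideal generated by $\cS$.

Finally, let $N':=\varpi(\cF)\subset M_0^+$ and $M':=\Ind N'\subset M_0$. The $\fk$-module $V\ot M'$ is generated by the vectors $w_j(u)$, $u\in N'$,
so by (\ref{XL}) it is stable under $X$. Thus $M'$ is stable under all $E_{ab}$, and it is an $\Ab$-submodule of $M_0$ containing $1$. Hence $M'=M_0$ and $N'=\Zn$. \eop

\paragraph{2. Proof of Theorem \ref{main}(b).} By Proposition \ref{propdict}(a), the left regular action of $\cF$ comes from a covariant family on $\Ind\cF$.
Put $q_{IJ}:=PE_IE_J\cdot1\in\cF$. The vectors $w_{ki}(\xi)$, $\xi\in\Uh$, generate the submodule $V\ot V\ot\Ind\Uh$, so by (\ref{Y2}) the operator $Y$ maps this submodule
into $V\ot V\ot\Ind\cS$. Taking $m=1$ in (\ref{Y1}) and applying $P$ to the components, we get
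\begin{equation}\label{qsym}q_{IJ}-q_{JI}\in\cS+\Uh\ .\end{equation}

Now we use the triangularity of $P$, as in \cite[Section 2]{KO2}. In $z_Iz_J=PE_IPE_J\cdot1$ expand the second $P$ by (\ref{proj}). Commute each $\xi f$ to the left,
where $P\fn_-=0$, and each $e$ to the right, where $\fn_+\cdot1=0$. Since $e$ raises the weight of $E_J$, the difference $z_Iz_J-q_{IJ}$ is a $\Uh$-combination of the
$q_{I'J'}$ with $J'\succ J$. Inverting this unitriangular substitution gives
\begin{equation}\label{tri}q_{IJ}-z_Iz_J\in\sum_{I',J':\,J'\succ J}\Uh\,z_{I'}z_{J'}\ .\end{equation}
Let $I\succ J$. By (\ref{qsym}) and (\ref{tri}), $z_Iz_J$ is congruent modulo $\cS+\Uh$ to a combination of the $z_{I'}z_{J'}$ with $J'\succ J$.
By descending induction on $J$, all products $z_Iz_J$ lie in $\cS+\cO$. Hence $\cS+\cO$ is the span of $1$ and of all words of length two.

The derivation of (\ref{tri}) applies equally to $M_0$. It follows that $\varpi(\cO)=\varpi(\cS+\cO)$ contains the classes of $1$ and of the products $E_IE_J$, $I\preceq J$.
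These classes are linearly independent over $\Uh$ by the Poincar\'e--Birkhoff--Witt theorem, applied to a basis of $\fg$ with $\fn_-$ first and $\fn_+$ last.
Their number is the rank of the free module $\cO$. As $\Uh$ is a domain, $\varpi$ is injective on $\cO$.

So the sum $\cS+\cO$ is direct, and the only possible $o_{IJ}$ is the $\cO$-component of $z_Iz_J$. The $\cS$-components $z_Iz_J-o_{IJ}$, $I\succ J$, form a basis of $\cS$. \eop

\paragraph{3. Entries of $\mY$.} It remains to prove Proposition \ref{propspan}. From (\ref{mats}) we read off
\begin{gather}
\mT^{jl}_{ki}=L_{kl}\,\beta_{kj}\,L_{ij}\quad(j\neq k)\ ,\qquad \mT^{kl}_{ki}=\sum_aL_{al}\,\alpha_{ka}\,L_{ia}+\delta_{il}(\ho_i+1)\ ,\label{T}\\
\mY^{jl}_{ki}=\alpha_{jl}\mT^{jl}_{ki}+\beta_{lj}\mT^{lj}_{ki}-\mT^{jl}_{ki}\alpha_{ki}-\mT^{jl}_{ik}\beta_{ki}\ .\label{Y}
\end{gather}
Since $\mR^2=1$, we have $\mR\mY+\mY\mR=0$, that is,
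$$\alpha_{jl}\mY^{jl}_{ki}+\beta_{lj}\mY^{lj}_{ki}+\mY^{jl}_{ki}\alpha_{ki}+\mY^{jl}_{ik}\beta_{ki}=0\ .$$
Group the entries $\mY^{jl}_{ki}$ into {\em blocks} according to the unordered pairs $\{k,i\}$ and $\{j,l\}$. As $\beta_{ab}$ is invertible for $a\neq b$ and zero for $a=b$,
the last identity shows the following. If $k\neq i$, the block is spanned by $\mY^{jl}_{ki}$ and $\mY^{lj}_{ki}$, whichever order of $k,i$ we choose.
If $k=i$, it is spanned by any one of its entries, and it is zero if also $j=l$.

We go through the blocks. Either the two pairs are disjoint, or they are $\{k,i\}$ and $\{k,l\}$ with $i\neq l$, or they coincide.

\paragraph{4. Relations of types 1 and 2.} Let $\{k,i\}$ and $\{j,l\}$ be disjoint. By the definitions, $\varphi_k\beta_{ka}=\varphi_k[\ve_a]$ for $a\neq k$. So (\ref{T}) gives
$$\mT^{jl}_{ki}=z_{kl}\,\varphi_k[\ve_j]\,z_{ij}\,\varphi_i=z_{kl}z_{ij}\,\gamma_{ki}\ ,\qquad \gamma_{ki}:=\varphi_k[\ve_i]\,\varphi_i\ ,$$
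and $\gamma_{ik}\beta_{ki}=\gamma_{ki}$ for $i<k$. Choose $i\leq k$. Since $\ho_{jl}$ commutes with the entries of the block, (\ref{Y}) becomes
$$\mY^{lj}_{ki}\,\gamma_{ki}^{-1}=z_{kj}z_{il}(\alpha_{lj}-\alpha_{ki})+z_{kl}z_{ij}\,\beta_{jl}-(1-\delta_{ik})\,z_{ij}z_{kl}\ .$$
For $i<k$ and $j\neq l$ this is (\ref{r2}), up to sign. For $i=k$ and $j<l$ it is $z_{il}z_{ij}-z_{ij}z_{il}A'_{lj}$. For $i<k$ and $j=l$ it is
$z_{kj}z_{ij}A'_{ki}-z_{ij}z_{kj}$. Up to invertible factors, the last two are the relations (\ref{r1}).

\paragraph{5. Relations of type 3.} Fix $i\neq l$. The blocks of weight $\ve_i-\ve_l$ are spanned by $\mY^{li}_{ii}$, $\mY^{ll}_{li}$ and by $\mY^{kl}_{ki}$, $\mY^{lk}_{ki}$ with $k\neq i,l$.
Put $S_k:=\mT^{kl}_{ki}$. Moving the coefficients in (\ref{T}) to the right, we have
$$S_i=\zo_{il}\tc_i+\sum_{a\neq i}L_{al}L_{ia}\frac{1}{\ho_{ia}+2}\ ,\qquad
S_k=\zo_{il}\tc_i\frac{1}{\ho_{ki}}+\sum_{a\neq i}L_{al}L_{ia}\frac{1}{\ho_{ka}+1}\quad(k\neq i)\ .$$
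By (\ref{Y}), $\beta_{il}^{-1}\mY^{li}_{ii}=S_i-\tc_i\zo_{il}C'_{li}$. This is the relation (\ref{r3i}), and from now on we calculate modulo its $\Uh$-multiples.
Use it to eliminate $\zo_{il}\tc_i$ from $S_k$. Since
$$\frac{1}{\ho_{ka}+1}-\frac{1}{\ho_{ki}(\ho_{ia}+2)}=\frac{B_{ai}\,A'_{ki}}{\ho_{ka}+1}\ ,$$
we obtain, for all $k\neq i$,
\begin{equation}\label{G}
S_k\equiv G_kA'_{ki}\ ,\qquad G_k:=\tc_i\zo_{il}\frac{C'_{li}}{\ho_{ki}-1}+\sum_{a\neq i}L_{al}L_{ia}\frac{B_{ai}}{\ho_{ka}+1}\ .
\end{equation}

To calculate the other three entries, note that for $a\neq b$
$$\beta_{ab}\beta_{ba}=A'_{ab}A'_{ba}\ ,\qquad (A'_{ab}A'_{ba})[-\ve_b]=A_{ba}B'_{ba}\ .$$
In particular, the three factors of $\kappa_{ikl}$ are $\beta_{ki}A_{ki}$, $\beta_{kl}[-\ve_l]^{-1}$ and $\beta_{il}[-\ve_l]$. For $k\neq i,l$, formula (\ref{T}) gives
$$\mT^{ll}_{il}=\zo_{il}\tc_l\,\beta_{il}\ ,\qquad \mT^{kl}_{ik}=\zo_{il}\tc_k\,\beta_{ik}\ ,\qquad \mT^{lk}_{ki}=\beta_{kl}\,\tc_k\zo_{il}\ ,\qquad
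\mT^{lk}_{ik}=\zo_{ik}\,\beta_{il}\,\zo_{kl}\ ,$$
and then (\ref{Y}) gives
\begin{align*}
\mY^{ll}_{li}&=S_lA'_{li}-\zo_{il}\tc_l\,A'_{il}A'_{li}\ ,\\
\mY^{kl}_{ki}&=S_k\Bigl(\frac{1}{\ho_{kl}+1}-\frac{1}{\ho_{ki}}\Bigr)+\tc_k\zo_{il}\,A_{lk}B'_{lk}-\zo_{il}\tc_k\,A'_{ik}A'_{ki}\ ,\\
\beta_{kl}^{-1}\mY^{lk}_{ki}&=S_k-\tc_k\zo_{il}\Bigl(\frac{1}{\ho_{kl}+1}+\frac{1}{\ho_{ki}}\Bigr)-\zo_{ik}\zo_{kl}\,\kappa_{ikl}A'_{ki}\ .
\end{align*}
Substitute (\ref{G}) and multiply on the right by $-A_{il}A_{li}$, $-A_{ik}A_{ki}$ and $-A_{ki}$ respectively. The three entries turn into the relations
\begin{align*}
\zo_{il}\tc_l&=G_l\,A_{il}A'_{li}\ ,\\
\zo_{il}\tc_k&=\tc_k\zo_{il}\,A_{ik}A_{ki}A_{lk}B'_{lk}-G_k\,\frac{\ho_{il}+1}{(\ho_{ik}-1)(\ho_{lk}-1)}\ ,\\
\zo_{ik}\zo_{kl}\,\kappa_{ikl}&=G_k-\tc_k\zo_{il}\Bigl(\frac{1}{\ho_{kl}+1}+\frac{1}{\ho_{ki}}\Bigr)A_{ki}\ .
\end{align*}
The first is (\ref{r3l}) term by term. The second is (\ref{r3k}) term by term, since $(\ho_{il}+1)C'_{li}=(\ho_{il}+3)B_{li}$.
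The third is (\ref{r3a}). Indeed, $\zo_{kl}\zo_{ik}B_{ki}$ is the term $a=k$ of $G_k$, the terms of (\ref{r3a}) which contain $\tc$ are
$$(\tc_i-\tc_k)\,\zo_{il}\frac{C'_{li}}{\ho_{ki}-1}+(\tc_l-\tc_k)\,\zo_{il}\frac{B_{li}}{\ho_{kl}+1}\ ,$$
and
$$\frac{C'_{li}}{\ho_{ki}-1}+\frac{B_{li}}{\ho_{kl}+1}=\frac{\ho_{ki}+\ho_{kl}+1}{(\ho_{ki}-1)(\ho_{kl}+1)}=\Bigl(\frac{1}{\ho_{kl}+1}+\frac{1}{\ho_{ki}}\Bigr)A_{ki}\ .$$

\paragraph{6. Relations of type 4.} Let both pairs be $\{i,j\}$, $i\neq j$. The entries have weight zero and commute with $\Uh$. By (\ref{T}),
$$\mT^{ji}_{ij}=\beta_{ij}\,\tc_i\tc_j\ ,\qquad \mT^{ij}_{ij}=\frac{1}{\ho_{ij}}\,\tc_j^{\,2}+\sum_{a\neq j}\frac{1}{\ho_{ia}+1}\,\zo_{aj}\zo_{ja}+\ho_j+1\ .$$
So the block is spanned by
$$\mY^{ij}_{ij}=\beta_{ij}\beta_{ji}\,[\tc_i,\tc_j]\qquad\text{and}\qquad
\beta_{ij}^{-1}\mY^{ji}_{ij}=\mT^{ij}_{ij}-\mT^{ji}_{ji}-\frac{2}{\ho_{ij}}\,\tc_i\tc_j\ .$$
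The first element is (\ref{r4a}) up to an invertible factor. The second becomes (\ref{r4b}) when we add $\ho_{ij}^{-1}[\tc_i,\tc_j]$ to it.

All blocks of $\mY$ and all relations of $\fR$ are now accounted for, and every step was invertible over $\Uh$. This proves Proposition \ref{propspan},
and with it Theorem \ref{main}. \eop

\paragraph{7. Reflection equation.} The generators used in \cite{KO4} are the classes $s_{ij}=\frac12(z_{ij}+\delta_{ij}h_i)$ of the elements $E^{(1)}_{ij}$.
Consider the covariant family $E'_{ab}:=\frac12(E_{ab}+e_{ab})$ on $\Ind\cF$. Applied to it, Lemma \ref{lemL} shows that $\mK:=\frac12(\mL+\mH)$ is obtained from
$\mL$ by replacing each $z_{ij}$ with $s_{ij}$. By (\ref{cov}),
$$4\bigl([E'_{ab},E'_{cd}]-\delta_{bc}E'_{ad}+\delta_{ad}E'_{cb}\bigr)=[E_{ab},E_{cd}]-\delta_{bc}e_{ad}+\delta_{ad}e_{cb}\ .$$
Passing to singular vectors as in (\ref{Y1}) and (\ref{Y2}), we find $\mY=4\,[\mR,\,\mK\mR\mK+\mK]$. This gives the following.

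\begin{cor}
The entries of the equation $\mR\mK\mR\mK-\mK\mR\mK\mR=\mK\mR-\mR\mK$ are defining relations of $\Zn$ over $\Uh$.
\end{cor}

Put $i'=n+1-i$. The automorphism $E^{(r)}_{ij}\mapsto-E^{(r)}_{j'i'}$ of $\fg$ induces automorphisms of $\Zn$ and $\cF$ with $s_{ij}\mapsto-s_{j'i'}$ and
$\ho_{ij}\mapsto\ho_{j'i'}$. After the relabeling $(i,j)\mapsto(j',i')$ of rows and columns, it carries the matrices $\hat{\mathrm{R}}_{12}$ and $\mathrm{L}_1$ of \cite{KO4}
to $\mR$ and $-\mK$. So the reflection equation of \cite[Section 4.1]{KO4} is complete over $\Uh$, as suggested there.

\end{document}
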